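\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\projdim}{projdim}

\begin{document}

\title{Asymptotic associated primes and asymptotic grade}
\author{Claude}
\date{Autonomous unpublished manuscript}

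\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $(A,\m)$, and let $M$ be a finitely generated module. We show that the grade of the irrelevant ideal on $G_{I^n}(M)$ is constant for $n\gg0$. We prove that this constant exceeds $\lim\depth M/I^nM$, unless it already equals the upper bound imposed by $\depth M$ and by the localizations of $M$. Ghosh, Mallick and Puthenpurakal proved that the grade is at least two for certain maximal Cohen--Macaulay modules and normal ideals, provided that $\m\notin\Ass(M/I^nM)$ for $n\gg0$. Our bound contains their theorem and needs no hypothesis on $A$, $I$ or $M$. In their setting it is sharp for every positive value of the limit depth, and the converse of their theorem is false. Finally, over complete intersections of codimension two, we show that the modules $\Tor_i^A(M,A/I)$ can have infinitely many associated primes in total, and that their theorem on $\Tor_i^A(M,A/I^n)$ for principal ideals fails for ideals with two generators.
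\end{abstract}

\keywords{Asymptotic associated primes; asymptotic grade; associated graded modules; local cohomology; Tor; complete intersections}
\subjclass[2020]{Primary 13A30, 13D07; Secondary 13D45, 13H10}

\maketitle

\section{Introduction}

We take up, in turn, the three problems on asymptotic associated primes studied by Ghosh, Mallick and Puthenpurakal in \cite{GMP}.

\textbf{I:}
Let $(A,\m)$ be a Noetherian local ring, $I\subseteq\m$ an ideal, and $M\neq0$ a finitely generated $A$-module. Brodmann \cite{Br1,Br2} proved that $\Ass_A(M/I^nM)$ and $\depth M/I^nM$ do not depend on $n$ for $n\gg0$. We write $\Ass^\infty_I(M)$ and $\delta(M)$ for their eventual values. Thus $\m\notin\Ass^\infty_I(M)$ means that $\delta(M)\geqslant1$. Let $G_I(M)=\bigoplus_{n\geqslant0}I^nM/I^{n+1}M$, and put
\[
\gamma_n(M)=\grade\big(G_{I^n}(A)_+,\,G_{I^n}(M)\big).
\]
Recall that $I$ is \emph{normal} if all its powers are integrally closed. We abbreviate maximal Cohen--Macaulay to MCM, and denote the analytic spread by $l(I)$. The first main result of \cite{GMP}, Theorem~1.2 there, is proved under the following hypotheses.

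\begin{enumerate}
\item[(H)] The ring $A$ is excellent, Cohen--Macaulay and non-regular, of dimension $d\geqslant3$, with infinite residue field. The ideal $I$ is normal of height at least $2$. The module $M$ is a non-free first syzygy of an MCM module, and is free on the punctured spectrum.
\end{enumerate}

It says that if $\m\notin\Ass^\infty_I(M)$, then $\gamma_n(M)\geqslant2$ for $n\gg0$.

We prove an inequality for arbitrary $A$, $I$ and $M$ from which this follows. By Theorem~\ref{i-const} below, $\gamma_n(M)$ always has an eventual value, which we denote by $\xi(M)$. For a prime $P\supseteq I$, the invariants of $M_P$ are taken with respect to $I_P$, and they are $\infty$ if $M_P=0$. The number
\[
c(M)=\min\{\depth M,\ \xi(M_P)\ :\ I\subseteq P\neq\m\}
\]
is an evident upper bound for $\xi(M)$.

\begin{theorem}[$=$ \ref{main}]\label{i-main}
For every Noetherian local ring $A$, every ideal $I\subseteq\m$ and every finitely generated module $M\neq0$,
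\[
\min\{c(M),\ \delta(M)+1\}\ \leqslant\ \xi(M)\ \leqslant\ c(M).
\]
If $\delta(M)+1<c(M)$, then $\xi(M)=\delta(M)+1$ if and only if the sheaf on $\Proj A[It]$ associated to $\bigoplus_nH^{\delta(M)}_\m(M/I^nM)$ has a non-zero global section.
\end{theorem}

An inequality in the other direction, $\depth A/I^n\geqslant\depth G_I(A)-l(I)$, was recently proved by Puthenpurakal \cite{Pu2}.

The case $\delta(M)\geqslant1$ of Theorem~\ref{i-main} leads to the following form of \cite[Theorem~1.2]{GMP}. Nothing is assumed about the ring, and $M$ need not be MCM or a syzygy. Freeness and normality are required at finitely many primes only.

\begin{corollary}[$=$ \ref{local-global}(ii)]\label{i-cor}
Assume that $\grade(I,M)\geqslant2$, and that $M_P$ is free and $I_P$ is normal for every $P\in\Ass^\infty_I(M)$. Then $\gamma_n(M)\geqslant2$ for all $n\gg0$.
\end{corollary}

Two questions remain under (H). Can the bound $\delta(M)+1$ be raised? And does the grade detect whether $\m\in\Ass^\infty_I(M)$? For the second question one must assume $l(I)<d$, since otherwise already $\m\in\Ass^\infty_I(A)$; see \cite[4.1]{Mc}. Both answers are negative.

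\begin{theorem}[$=$ \ref{sharp} and \ref{converse}]\label{i-sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $r\geqslant1$ there are $A$, $I$, $M$ satisfying {\rm(H)} with $\delta(M)=r$ and $\xi(M)=r+1<c(M)$.
\item For every $d\geqslant3$ there are a $d$-dimensional hypersurface $A$ with an isolated singularity and a normal ideal $I$ with $\height I=l(I)=d-1$, such that $\gamma_n(M)=d-1$ and $\m\in\Ass_A(M/I^nM)$ for every non-free MCM module $M$ and every $n\geqslant1$.
\end{enumerate}
\end{theorem}

So the grade alone gives no criterion for $\m\in\Ass^\infty_I(M)$.

\textbf{II:}
By Melkersson and Schenzel \cite{MS}, the set $\Ass_A\Tor_1^A(M,A/I^n)$ has an eventual value $T_1^\infty(I,M)$. Theorem~1.3 of \cite{GMP} relates it to the asymptotic grade when $A$ is an excellent Gorenstein isolated singularity and $M$ is Cohen--Macaulay of dimension $\dim A-1$. Corollary~\ref{i-cor} gives a version over any local ring.

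\begin{corollary}[$=$ \ref{tor1}]
Assume that $\m\notin\Ass^\infty_I(A)$, and let $N=\Syz_1^A(M)$. Then $\m\notin T_1^\infty(I,M)$ if and only if $\m\notin\Ass^\infty_I(N)$. Suppose that these conditions hold, that $I$ is normal of grade at least $2$, that $\depth M\geqslant1$, and that $\projdim M_P\leqslant1$ for all $P\neq\m$. Then $\gamma_n(N)\geqslant2$ for $n\gg0$.
\end{corollary}

\textbf{III:}
Let $A$ be a local complete intersection. The sets $\Ass_A\Ext^i_A(M,N/I^nN)$ have finite union, and for large $i$ and $n$ they depend only on the parity of $i$ \cite{GP}. The analogue for Tor is left open in \cite{GMP}, where two partial results are proved. If $\Tor_i^A(M,N)$ is not eventually zero, then some prime is associated to it for all large $i$ of one parity \cite[Theorem~1.4]{GMP}. For $\Tor_i^A(M,A/I^n)$ this holds uniformly in large $n$, if $I$ is principal or has a reduction generated by one regular element \cite[Theorem~1.5]{GMP}. We show that the expected strengthenings of both results are false.

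\begin{theorem}[$=$ \ref{infinite} and \ref{parity}]\label{i-tor}
Each of the following occurs for some local complete intersection $A$ of codimension two, some ideal $I$ with two generators and some finitely generated module $M$.
\begin{enumerate}[\rm(i)]
\item The set $\bigcup_i\Ass_A\Tor_{2i}^A(M,A/I)$ is infinite.
\item For all $i\geqslant2$ and $n\geqslant1$, the module $\Tor_{2i}^A(M,A/I^n)$ is non-zero exactly when $i>n$, and $\Tor_{2i+1}^A(M,A/I^n)$ is non-zero exactly when $i<n$.
\end{enumerate}
\end{theorem}

Melkersson and Schenzel asked whether $\bigcup_{i,n}\Ass_A\Tor_i^A(M,A/I^n)$ is always finite (\cite[p.~936]{MS}; see the introduction of \cite{GP}). By (i), the answer is no, even over a complete intersection.

\emph{Techniques used in the proofs:}
Theorem~\ref{i-tor}(i) transfers Katzman's example \cite{Ka} from local cohomology to Tor, and (ii) is a computation on $\PP^1$. For I and II we use, as in \cite{GMP}, the module $\bigoplus_nM/I^nM$ introduced in \cite{Pu1}. In place of a syzygy sequence we compare two spectral sequences for its local cohomology. Two results on the asymptotic grade are needed.

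\begin{theorem}[$=$ \ref{const}]\label{i-const}
For arbitrary $A$, $I$ and $M$, the sequence $\gamma_n(M)$ is eventually constant, and its eventual value is its maximum.
\end{theorem}

Elias \cite{El} proved that $\depth G_{I^n}(A)$ is eventually constant. For the grade, constancy is proved in \cite[Theorem~1.7]{GMP} when $A$ is Cohen--Macaulay, $M$ is MCM and $\dim A/I\leqslant2$. It is suggested there that it may fail when $\dim A/I\geqslant3$.

\begin{theorem}[$=$ \ref{normal}]
If $I$ is a normal ideal of grade at least $2$ in a Noetherian local ring $A$, then $\xi(A)\geqslant2$.
\end{theorem}

For excellent Cohen--Macaulay rings this is \cite[Theorem~1.9]{GMP}, which follows a result of Huckaba and Marley \cite{HM} on depth. The underlying vanishing theorem is due to Itoh \cite{It} and to Hong and Ulrich \cite{HU}, under assumptions on the ring. Our proof adapts their idea of passing to a reduced graded ring.

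Section~\ref{s2} contains two lemmas on local cohomology, and Section~\ref{s3} treats the asymptotic grade. The results in I and II are proved in Section~\ref{s4}, and those in III in Section~\ref{s5}.

\section{Preliminaries on local cohomology}\label{s2}

In Sections~\ref{s2}--\ref{s4}, $(A,\m)$ is a Noetherian local ring, $I\subseteq\m$ is an ideal, and $M\neq0$ is a finitely generated $A$-module. Let $R=A[It]$ and $u=t^{-1}$. Let $\hat R(I,M)=\bigoplus_{n\in\ZZ}I^nMt^n$ be the extended Rees module, where $I^n=A$ for $n\leqslant0$. Put
\[
G=G_I(M),\qquad L=M[t,u]/\hat R(I,M)=\bigoplus_{n\geqslant1}M/I^nM .
\]
Then $L$ is a graded $A[It,u]$-module; in the notation of \cite{Pu1,GMP} it is $L^I(M)(-1)$. There is an exact sequence
\begin{equation}\label{fund}
0\longrightarrow G(-1)\longrightarrow L\stackrel{u}{\longrightarrow}L(-1)\longrightarrow0 .
\end{equation}
We write $H^i(-)$ for $H^i_{R_+}(-)$. Every element of $L$, and hence every element of $H^i(L)$, is killed by a power of $u$.

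The first lemma extends facts proved in \cite[Section~2]{GMP}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $\gamma_n(M)=\min\{i: H^i(L)_{nk}\neq0\text{ for some }k\in\ZZ\}$.
\item For each $i$, we have $H^i(L)_n\cong H^i_I(M)$ for all $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $I$ by $I^n$ replaces $L$ by its $n$th Veronese submodule, and this operation commutes with local cohomology. So we may take $n=1$. Recall that $\gamma_1(M)$ is the least $i$ with $H^i(G)\neq0$. If $H^i(G)=0$, then $u$ is injective on $H^i(L)$ by \eqref{fund}, so $H^i(L)=0$. Conversely, if $H^{i-1}(L)=H^i(L)=0$, then $H^i(G)=0$.

(ii) The module $\hat R(I,M)$ is an extension of an $R_+$-torsion module living in negative degrees by a finitely generated $R$-module. So each of its local cohomology modules vanishes in large degrees. It remains to note that $H^i(M[t,u])=H^i_I(M)[t,u]$.
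\end{proof}

The next lemma is a version for $L$ of the result of Brodmann and Hellus \cite{BH} that local cohomology is tame at the finiteness dimension. Call a graded module \emph{bounded below} if it vanishes in all sufficiently negative degrees.

\begin{lemma}\label{tame}
Suppose that $H^j(L)$ is bounded below for all $j<i$. Then either $H^i(L)$ is bounded below, or $H^i(L)_n\neq0$ for all $n\ll0$.
\end{lemma}

\begin{proof}
The module $R/R_+$ has a resolution by finitely generated graded free $R$-modules. Hence, if $N$ is bounded below, so is each $\Ext^p_R(R/R_+,N)$. Apply this to $L$ and to $H^j(L)$ for $j<i$. The spectral sequence
\[
\Ext^p_R(R/R_+,H^q(L))\Longrightarrow\Ext^{p+q}_R(R/R_+,L)
\]
then shows that $\Hom_R(R/R_+,H^i(L))$ is bounded below. So there is $n_0$ such that, for $n\leqslant n_0$, no non-zero element of $H^i(L)_n$ is killed by $R_1$. For these $n$, $H^i(L)_n\neq0$ implies $H^i(L)_{n+1}\neq0$. The lemma follows.
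\end{proof}

\section{The asymptotic grade}\label{s3}

We now define $\xi(M)$ as in \cite[Section~3]{GMP}, and show that it is the eventual value of $\gamma_n(M)$. Let $\xi(M)$ be the least $i$ such that
\begin{equation}\label{defxi}
H^i(L)_0\neq0,\quad\text{or}\quad H^i(L)_n\neq0\text{ for infinitely many }n\in\ZZ .
\end{equation}
By Lemma~\ref{basic}(ii), $\xi(M)\leqslant\grade(I,M)$. Let $\amp(M)$ be the largest $|n|$ such that $H^i(L)_n\neq0$ for some $i<\xi(M)$, or $0$ if there is no such $n$.

\begin{theorem}\label{const}
We have $\gamma_n(M)\leqslant\xi(M)$ for all $n\geqslant1$, with equality for $n>\amp(M)$.
\end{theorem}

\begin{proof}
Put $s=\xi(M)$. If $n>\amp(M)$, then $H^i(L)_{nk}=0$ for all $i<s$ and all $k\in\ZZ$. So $\gamma_n(M)\geqslant s$ by Lemma~\ref{basic}(i).

By \eqref{defxi}, the module $H^s(L)$ is non-zero in degree $0$, or in infinitely many positive degrees, or in infinitely many negative degrees. In the second case it is non-zero in all large degrees, by Lemma~\ref{basic}(ii). In the third case it is non-zero in all sufficiently negative degrees, by Lemma~\ref{tame}. In each case, for every $n\geqslant1$, it is non-zero in some degree divisible by $n$. Hence $\gamma_n(M)\leqslant s$.
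\end{proof}

In particular, $\xi(M)$ does not change when $I$ is replaced by a power. Since local cohomology commutes with localization, we also have $\xi(M)\leqslant\xi(M_P)$ for every prime $P\supseteq I$.

\begin{theorem}\label{normal}
If $I$ is normal and $\grade(I,A)\geqslant2$, then $\xi(A)\geqslant2$.
\end{theorem}

\begin{proof}
Here $M=A$. The ring $T=A[It,u]$ is integrally closed in $T[1/u]$, and $G=T/uT$. Let $Q_1,\dots,Q_k$ be the associated primes of $T/uT$. By the usual argument for Serre's normality criterion, each $T_{Q_j}$ is a discrete valuation ring. Normalize its valuation $v_j$ by $v_j(u)=1$. For every integer $a\geqslant0$,
\begin{equation}\label{val}
u^aT=\{f\in T: v_j(f)\geqslant a\text{ for all }j\}.
\end{equation}

\emph{Step 1.} Fix $j$, and let $D=T/Q_j$ and $P=Q_j\cap A$. We claim that the standard graded algebra $D\otimes_Ak(P)$ over the residue field $k(P)$ has dimension at least $2$.

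Replace $A$ by the completion of $A_P$. This does not change $D\otimes_Ak(P)$, and $Q_j$ extends to a prime that is minimal over $u$. This prime contains a minimal prime of $T$. The quotient by the latter is the extended Rees ring of $A/\mathfrak q$, for a minimal prime $\mathfrak q$ of $A$. It is a catenary domain whose homogeneous maximal ideal has height $\dim A/\mathfrak q+1$, and the image of $Q_j$ has height one. The dimension in question is therefore $\dim A/\mathfrak q\geqslant\depth A\geqslant2$.

\emph{Step 2.} We show that $H^1(G)_n=0$ for $n<0$. By Step 1, no $Q_j$ contains $R_+$. Choose a homogeneous $x\in R_+$ outside all the $Q_j$. Then $x$ is regular on $G$, so $H^1(G)=H^0(G_x/G)$. Suppose that a non-zero class of degree $n<0$ is represented by a homogeneous element $f\in T_x$. As $f\notin uT_x$, we have
\[
\lambda:=\min_jv_j(f)=a/b\quad\text{with integers }0\leqslant a<b .
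\]
Say $\lambda=v_1(f)$, and let $D=T/Q_1$. By \eqref{val}, $f^b/u^a\in T_x$. Its image $h\in D_x$ is non-zero and homogeneous of degree $bn+a<0$.

For every homogeneous $y\in R$ of large degree, we can write $yf=g+uf'$ with $g\in T$ and $f'\in T_x$. Then $v_j(g)\geqslant\lambda$ for all $j$, so $g^b/u^a\in T$. Moreover,
\[
v_1\big((yf)^b-g^b\big)\geqslant(b-1)\lambda+1>a .
\]
Thus $y^bh$ is the image of $g^b/u^a$, and lies in $D$. The elements $y^b$ generate an ideal of $D$ that contains $D_i$ for all $i\gg0$. So multiplication by $h$ embeds $D_i$ in $D_{i+\deg h}$ for $i\gg0$. Since $\deg h<0$, the Hilbert function of $D\otimes_Ak(P)$ is bounded, where $P=Q_1\cap A$. This contradicts Step 1.

\emph{Step 3.} By Step 2 and \eqref{fund}, the map $u\colon H^1(L)_n\to H^1(L)_{n-1}$ is injective for all $n\leqslant0$. Hence $H^1(L)_n=0$ for $n\leqslant0$. Clearly $H^0(L)_n=0$ for $n\leqslant0$. Both modules vanish in large degrees by Lemma~\ref{basic}(ii). So $\xi(A)\geqslant2$.
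\end{proof}

\section{The sets $\Ass^\infty_I(M)$ and $T^\infty_1(I,M)$}\label{s4}

Let $X=\Proj R$. Put $W=H^{\delta(M)}_\m(L)=\bigoplus_{n\geqslant1}H^{\delta(M)}_\m(M/I^nM)$, and let $\widetilde W$ be the associated sheaf on $X$.

\begin{theorem}\label{main}
We have $\min\{c(M),\delta(M)+1\}\leqslant\xi(M)\leqslant c(M)$. If $\delta(M)+1<c(M)$, then $\xi(M)=\delta(M)+1$ if and only if $\Gamma(X,\widetilde W)\neq0$.
\end{theorem}

\begin{proof}
Write $c=c(M)$ and $\delta=\delta(M)$. The upper bound follows from Section~\ref{s3}. Next, there is a prime $P\supseteq I$ with $\grade(I,M)=\depth M_P$, and $\xi(M_P)\leqslant\depth M_P$. Whether or not $P=\m$, this gives $c\leqslant\grade(I,M)$.

The numbers $c$, $\delta$, $\xi(M)$ and the pair $(X,\widetilde W)$ do not change when $I$ is replaced by a power. We choose a convenient one. Let
\[
Z_n=\{P\supseteq I:\gamma_n(M_P)<c\}.
\]
This is the support of the finitely generated $A$-module
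\[
\bigoplus_{i<c}\Ext^i_{G_{I^n}(A)}\big(A/I^n,G_{I^n}(M)\big),
\]
so it is closed. By Lemma~\ref{basic}(i), $Z_{nk}\subseteq Z_n$. The descending chain $(Z_{k!})_k$ therefore stabilizes. By Theorem~\ref{const} and the definition of $c$, its intersection is contained in $\{\m\}$. Replacing $I$ by $I^{k!}$ for large $k$, we may assume that
\begin{enumerate}[\rm(a)]
\item $H^i(L)$ is $\m$-torsion for every $i<c$;
\item $H^q_\m(L)=0$ for every $q<\delta$.
\end{enumerate}

Let $\mathfrak M=\m R+R_+$. By (a), the spectral sequence $H^p_\m(H^q(L))\Rightarrow H^{p+q}_{\mathfrak M}(L)$ gives
\begin{equation}\label{ss1}
H^i(L)\cong H^i_{\mathfrak M}(L)\qquad\text{for }i<c .
\end{equation}
Now consider the spectral sequence $E_2^{p,q}=H^p(H^q_\m(L))\Rightarrow H^{p+q}_{\mathfrak M}(L)$ in a fixed degree $n\leqslant0$. The terms with $q<\delta$ vanish by (b). The terms with $p=0$ vanish because $L_n=0$. Hence, for $n\leqslant0$,
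\begin{equation}\label{ss2}
H^i_{\mathfrak M}(L)_n=0\ \text{ for }i\leqslant\delta,\qquad
H^{\delta+1}_{\mathfrak M}(L)_n\cong H^1(W)_n\cong\Gamma(X,\widetilde W(n)).
\end{equation}
The last isomorphism holds because $W_n=0$.

For $i<c$ we have $H^i(L)_n=0$ for $n\gg0$, by Lemma~\ref{basic}(ii) and the inequality $c\leqslant\grade(I,M)$. So, for these $i$, condition \eqref{defxi} depends only on the degrees $n\leqslant0$. By \eqref{ss1} and \eqref{ss2}, it fails for $i<\min\{c,\delta+1\}$. This is the lower bound.

Suppose that $\delta+1<c$. For $n<0$, generators of $R_{-n}$ embed $\widetilde W(n)$ in a direct sum of copies of $\widetilde W$. Thus $\Gamma(X,\widetilde W)=0$ implies $\Gamma(X,\widetilde W(n))=0$ for all $n\leqslant0$. So \eqref{defxi} holds for $i=\delta+1$ exactly when $\Gamma(X,\widetilde W)\neq0$.
\end{proof}

\begin{corollary}\label{local-global}
\leavevmode
\begin{enumerate}[\rm(i)]
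\item Let $s\geqslant1$. Then $\xi(M)\geqslant s$ if and only if $\grade(I,M)\geqslant s$ and $\xi(M_P)\geqslant s$ for every prime $P\supseteq I$ with $\delta(M_P)\leqslant s-2$.
\item If $\grade(I,M)\geqslant2$, and $M_P$ is free and $I_P$ is normal for every $P\in\Ass^\infty_I(M)$, then $\gamma_n(M)\geqslant2$ for all $n>\amp(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The conditions are clearly necessary. Suppose that they hold and that $\xi(M)<s$. Choose $P\supseteq I$ minimal with $\xi(M_P)<s$. Since $\depth M_P\geqslant\grade(I,M)\geqslant s$, we have $c(M_P)\geqslant s$. Theorem~\ref{main} gives $\delta(M_P)+1\leqslant\xi(M_P)\leqslant s-1$, which contradicts the assumption.

(ii) The primes with $\delta(M_P)=0$ are those of $\Ass^\infty_I(M)$. At such a prime $M_P$ is free and non-zero. So $\grade(I_P,A_P)\geqslant2$, and $\xi(M_P)=\xi(A_P)\geqslant2$ by Theorem~\ref{normal}. Apply (i) with $s=2$, and then Theorem~\ref{const}.
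\end{proof}

Under (H), if $\m\notin\Ass^\infty_I(M)$, then the hypotheses of (ii) are satisfied. This recovers \cite[Theorem~1.2]{GMP}.

\begin{corollary}\label{tor1}
Assume that $\m\notin\Ass^\infty_I(A)$, and let $N=\Syz^A_1(M)$. Then $\m\notin T^\infty_1(I,M)$ if and only if $\m\notin\Ass^\infty_I(N)$. If these conditions hold, $I$ is normal of grade at least $2$, $\depth M\geqslant1$, and $\projdim M_P\leqslant1$ for all $P\neq\m$, then $\xi(N)\geqslant2$.
\end{corollary}

\begin{proof}
There is an exact sequence $0\to\Tor_1^A(M,A/I^n)\to N/I^nN\to F/I^nF$ with $F$ free. For $n\gg0$ the last module has zero socle, so the first two have the same socle. Under the further hypotheses, $N$ is free on the punctured spectrum and $\depth N\geqslant2$. Hence $\grade(I,N)\geqslant2$, and Corollary~\ref{local-global}(ii) applies.
\end{proof}

In the setting of \cite[Theorem~1.3]{GMP}, we have $\m\notin\Ass^\infty_I(A)$ by \cite[4.1]{Mc}, and the module called $N$ there agrees with $\Syz_1^A(M)$ up to free summands. So that theorem is a special case.

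We turn to the sharpness of Theorem~\ref{main}. For graded modules $U$ and $V$ over two polynomial rings over $\CC$, let $U\#V=\bigoplus_kU_k\otimes V_k$ be their Segre product. We use the K\"unneth formula of Goto and Watanabe \cite[Theorem~4.1.5]{GW}. If $U$ and $V$ have depth at least $2$, then
\[
H^q_\m(U\#V)\cong\big(H^q_\m(U)\#V\big)\oplus\big(U\#H^q_\m(V)\big)\oplus\bigoplus_{i+j=q+1}H^i_\m(U)\#H^j_\m(V).
\]
Here $\m$ denotes the homogeneous maximal ideal of the relevant ring.

\begin{theorem}\label{sharp}
For every $r\geqslant1$ there are $A$, $I$, $M$ satisfying {\rm(H)}, with $A$ a Gorenstein isolated singularity, such that $\delta(M)=r$, $\xi(M)=r+1$ and $c(M)\geqslant r+5$.
\end{theorem}

\begin{proof}
Let $m=2r+6$, $B=\CC[x_1,\dots,x_m]$ and $C=\CC[y_1,\dots,y_m]$. Let $A$ be $B\#C$, localized at its homogeneous maximal ideal. It is a Gorenstein isolated singularity of dimension $2m-1$. For $e=0,1$ put $M_e=B(e)\#C$, so that $M_0=A$, and let $M=M_1$. By the K\"unneth formula, $M$ is MCM. It has rank one and $m$ generators, so it is not free. As $A$ is a Gorenstein isolated singularity, $M$ satisfies the conditions in (H).

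\emph{Step 1: an auxiliary ideal.} Let $\fa\subset B$ be generated by $r+5$ general quadrics, let $\fb=(y_1,\dots,y_{r+4})^3\subset C$, and put $J=\fa\#\fb$. Since $\fb^n$ is generated in degree $3n$ and $\fa^n$ in degree $2n$, we have $J^nM_e=\fa^n(e)\#\fb^n$.

The rings $B/\fa^n$ and $C/\fb^n$ are Cohen--Macaulay of dimensions $r+1$ and $r+2$. So $\depth\fa^n=r+2$ and $\depth\fb^n=r+3$. The top degree of $H^{r+1}_\m(B/\fa)$ is $2(r+5)-m=4$, and $\fa^j/\fa^{j+1}$ is a direct sum of copies of $(B/\fa)(-2j)$. Hence the top degree of $H^{r+1}_\m(B/\fa^n)$ is $2n+2$. The K\"unneth formula gives $\depth M_e/J^nM_e\geqslant r+1$ for all $n\geqslant1$, and
\[
H^{r+1}_\m(M/J^nM)\cong H^{r+2}_\m(J^nM)\cong\bigoplus_{3n\leqslant k\leqslant2n+1}H^{r+1}_\m(B/\fa^n)_{k+1}\otimes(\fb^n)_k .
\]
This module is zero for $n\geqslant2$. For $n=1$ it is non-zero and of finite length. It follows that all components of $G_J(M_e)$ have depth at least $r+1$, and that $H^{r+1}_\m(G_J(M))$ is a non-zero module of finite length concentrated in degree $0$.

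\emph{Step 2: the ideal $I$.} Let $z\in B_1\otimes C_1$ be general, and put $I=J+(z)$. The set $\Ass_AG_J(M_e)$ is finite and does not contain $\m$, so $z$ is regular on $G_J(M_e)$. Thus $u,z$ is a regular sequence on $\hat R(J,M_e)$. Therefore
\[
\hat R(I,M_e)=\hat R(J,M_e)[z/u]\cong\hat R(J,M_e)[Z]/(uZ-z),
\]
and reducing modulo $u$ gives
\[
G_I(M_e)\cong\big(G_J(M_e)/zG_J(M_e)\big)[Z],
\]
where $Z$ corresponds to $zt$. By Step 1, $\depth M_e/I^nM_e\geqslant r$ for all $n\geqslant1$. Also $H^r_\m(G_I(M))=V[Z]$, where $V$ is the kernel of $z$ on $H^{r+1}_\m(G_J(M))$. The module $V$ is non-zero and lies in degree $0$, so it is killed by $Jt$.

Since $H^{r-1}_\m(L)=0$, the sequence \eqref{fund} embeds $V[Z](-1)$ in $H^r_\m(L)$. Hence $\delta(M)=r$. The sheaf associated to $V[Z](-1)$ is non-zero, and its support lies in the affine open set $zt\neq0$ of $X$. Therefore $\Gamma(X,\widetilde W)\neq0$.

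\emph{Step 3: the punctured spectrum.} Let $I\subseteq P\neq\m$. The ideals $\fa$ and $\sqrt{\fb}$ define two smooth subvarieties of $\PP^{m-1}\times\PP^{m-1}$ that meet transversally. By Bertini's theorem, the hyperplane $z=0$ is transversal to both of them and to their intersection. So $I_P$ is extended, along an essentially smooth map from a polynomial ring over $\CC$, from one of the monomial ideals
\[
(f)(g)^3+(z),\qquad(f)+(z),\qquad(g)^3+(z).
\]
Here $f$ and $g$ are lists of $r+5$ and $r+4$ variables. The $n$th power of the first ideal is spanned by the monomials with $\deg_f+\deg_z\geqslant n$ and $\deg_g+3\deg_z\geqslant3n$. The powers of the other two are each given by one of these inequalities. So all three ideals are normal, and they have height at least $r+5$. Their extended Rees rings are normal semigroup rings, hence Cohen--Macaulay by Hochster's theorem \cite{Ho}. So their associated graded rings are Cohen--Macaulay.

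By smooth base change, $I_P$ is normal and $\gamma_1(A_P)\geqslant r+5$. As $M_P\cong A_P$, Theorem~\ref{const} gives $c(M)\geqslant r+5$. Moreover, $\overline{I^n}/I^n$ is supported at $\m$, and $\depth A/I^n\geqslant1$ by Step 2. So $I$ is normal, and (H) holds. Finally, $\xi(M)=r+1$ by Step 2 and Theorem~\ref{main}.
\end{proof}

The converse of \cite[Theorem~1.2]{GMP} fails even when the grade is as large as it can be.

\begin{theorem}\label{converse}
Let $d\geqslant3$, let $v$ denote a list of variables $v_1,\dots,v_{d-3}$, and put
\[
A=\CC[[x,y,z,w,v]]\big/\big(x^2+y^2+zw+\textstyle\sum v_i^2\big),\qquad I=(xy,y^2,z,v).
\]
Then $I$ is normal and $\height I=l(I)=d-1$. For every non-free MCM module $M$ and every $n\geqslant1$, we have $\gamma_n(M)=d-1$ and $\m\in\Ass_A(M/I^nM)$.
\end{theorem}

\begin{proof}
Give $x,y$ weight $1$, give $z$ and the $v_i$ weight $2$, and give $w$ weight $0$. The initial form $x^2+y^2+zw$ of the equation is irreducible, so the weight filtration defines a valuation on $A$. Since $x^2\in I$, the ideal $I^n$ consists of the elements of value at least $2n$. Hence $I$ is normal.

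The ideal $J=(y^2,z,v)$ is generated by a regular sequence of length $d-1$, and it contains $x^2$. So $I^2=JI$, and $\height I=l(I)=d-1$. Also $JM\cap I^{n+1}M=JI^nM$ for all $n\geqslant0$. By the Valabrega--Valla criterion \cite{VV}, the initial forms of the generators of $J$ form a regular sequence on $G_I(M)$. Thus, by Lemma~\ref{basic}(i) and Theorem~\ref{const},
\[
d-1\leqslant\gamma_1(M)\leqslant\gamma_n(M)\leqslant\grade(I,M)=d-1 .
\]
Furthermore, multiplication by $z^{n-1}$ embeds $M/IM$ in $M/I^nM$. It remains to show that $\depth M/IM=0$.

Let $\rho$ be the rank of $M$ and $\mu$ its minimal number of generators, so that $\mu>\rho$. We have $A/I=\CC[[x,y,w]]/(x,y)^2$, and $M$ is free at the minimal prime of $I$. So $M/IM$ has rank $3\rho$ over $\CC[[w]]$. If it had positive depth, then $M/(I,w)M$ would have length $3\rho$. Let $\overline M=M/(z,w,v)M$. Since $z,w,v,y$ is a system of parameters of colength $2$, the element $y$ is regular on $\overline M$, and $\overline M/y\overline M$ has length $2\rho$. Therefore
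\[
M/(I,w)M=\overline M/y\m\overline M
\]
has length $2\rho+\mu>3\rho$.
\end{proof}

\section{Asymptotic primes of Tor over complete intersections}\label{s5}

\subsection{Infinitely many associated primes}
Let $B$ be the localization of $\CC[a,b,p,q]$ at the origin. Let $S=B[t_1,t_2]$ be standard graded over $B$, and put
\[
g=pa^2t_2^2-(p+q)ab\,t_1t_2+qb^2t_1^2 .
\]
Katzman \cite{Ka} proved that $H^2_{S_+}(S/gS)$ has infinitely many associated primes. Its components are finitely generated $B$-modules and vanish in degrees greater than $-2$. So
\begin{equation}\label{katz}
\bigcup_{i\geqslant1}\Ass_BH^2_{S_+}(S/gS)_{-i-2}\quad\text{is infinite.}
\end{equation}
We realize these components as Tor modules. The method is to take the mapping cone of a cohomology operator, which is familiar from the theory of support varieties; see \cite{AI}.

\begin{theorem}\label{infinite}
Let $A=B[[x_1,x_2,y_1,y_2]]/(x_1y_1,x_2y_2)$ and $I=(y_1,y_2)$. There is a finitely generated $A$-module $M$ such that
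\[
\Tor^A_{2i}(M,A/I)\cong H^2_{S_+}(S/gS)_{-i-2}\qquad\text{for all }i\geqslant1,
\]
where $A$ acts on the right-hand side through $A\to B$. In particular, $\bigcup_i\Ass_A\Tor^A_{2i}(M,A/I)$ is infinite.
\end{theorem}

\begin{proof}
Let $F$ be the tensor product of the two complexes
\[
\cdots\xrightarrow{\ x_j\ }A\xrightarrow{\ y_j\ }A\xrightarrow{\ x_j\ }A\longrightarrow0\qquad(j=1,2).
\]
It is a free resolution of $A/(x_1,x_2)$, with basis $e_\alpha$ indexed by $\alpha\in\mathbb N^2$. Let $t_j$ act by lowering $\alpha_j$ by $2$, and by zero if $\alpha_j<2$. These are commuting chain maps of degree $-2$, so $S$ acts on $F$.

The complex $F/IF$ is a direct sum of shifted Koszul complexes on the regular sequence $x_1,x_2$ of $B[[x_1,x_2]]$. Its homology is $D=\bigoplus_{\beta\in\mathbb N^2}Be_{2\beta}$, which lies in even degrees. The map $e_{2\beta}\mapsto t_1^{-\beta_1-1}t_2^{-\beta_2-1}$ is an $S$-linear isomorphism $D\cong H^2_{S_+}(S)$. It takes $D_{2i}$ to the component of degree $-i-2$.

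Let $K$ be the mapping cone of $g\colon\Sigma^{-4}F\to F$. It has no homology in positive degrees. So $K_{\geqslant0}$ is a free resolution of $M=\coker(K_1\to K_0)$. For $i\geqslant1$, the long exact sequence of the cone gives
\[
\Tor^A_{2i}(M,A/I)=H_{2i}(K/IK)\cong\coker\big(D_{2i+4}\xrightarrow{\ g\ }D_{2i}\big)\cong H^2_{S_+}(S/gS)_{-i-2}.
\]
The last assertion follows from \eqref{katz}.
\end{proof}

Codimension two is the least possible here, because minimal free resolutions over a hypersurface are eventually periodic.

\subsection{Ideals with two generators}
We use Tate's resolution \cite[Theorem~4]{Ta}. Let $Q$ be a ring, and let $f$ and $h$ be regular sequences in $Q$ with $f_j=\sum_ic_{ji}h_i$. Then $Q/(h)$ is resolved over $Q/(f)$ by the free differential graded algebra on exterior variables $\alpha_i$ of degree $1$ and divided power variables $T_j$ of degree $2$, with $d\alpha_i=h_i$ and $dT_j=\sum_ic_{ji}\alpha_i$.

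\begin{theorem}\label{parity}
Let $A$ be the localization at the origin of
\[
\CC[a_1,a_2,b_1,b_2,x,y]/(a_1x+b_1y,\ a_2x+b_2y).
\]
Let $M=A/(a_1,a_2,b_1,b_2)$ and $I=(a_1x,a_2x)$. For $i\geqslant2$ and $n\geqslant1$, the modules $\Tor^A_{2i}(M,A/I^n)$ and $\Tor^A_{2i+1}(M,A/I^n)$ have lengths $\max\{i-n,0\}$ and $\max\{n-i,0\}$, respectively.
\end{theorem}

\begin{proof}
All the data are homogeneous, so we may compute before localizing. Consider the domain
\[
\Lambda=\CC[v_1,v_2,w_1,w_2,x,y]/(w_1x+w_2y).
\]
Give the $v_j$ weight $1$, the $w_j$ weight $-1$, and $x,y$ weight $0$. The assignment $a_j\mapsto v_jw_1$, $b_j\mapsto v_jw_2$ identifies $\Lambda_0$ with $A/(\Delta)$, where $\Delta=a_1b_2-a_2b_1$. We have $x\Delta=0$ in $A$, and $x$ is regular on $\Lambda_0$. So the ideal $xA$ maps injectively to $\Lambda_0$. The image of $I^n$ is $(xw_1)^n\Lambda_n$. Hence $I^n\cong\Lambda_n$ for $n\geqslant1$.

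Tensoring Tate's resolution of $M$ with $\Lambda$ gives the complex
\[
K=\Lambda\langle\alpha_j,\beta_j,T_j: j=1,2\rangle,\qquad d\alpha_j=v_jw_1,\quad d\beta_j=v_jw_2,\quad dT_j=x\alpha_j+y\beta_j .
\]
Give the new variables weight $0$. Then the part $K^{(n)}$ of weight $n$ computes $\Tor^A(M,I^n)$. Put
\[
\nu_1=v_1\alpha_2-v_2\alpha_1,\qquad\nu_2=v_1\beta_2-v_2\beta_1,\qquad\tau=v_1T_2-v_2T_1 .
\]
These elements have weight $1$, and they satisfy $d\nu_1=d\nu_2=0$ and $d\tau=x\nu_1+y\nu_2$.

After inverting $v_j$, we may take $\alpha_j/v_j$, $\beta_j/v_j$, $T_j/v_j$, $\nu_1$, $\nu_2$, $\tau$ as variables. The first three generate Tate's resolution of $\Lambda_{v_j}/(w_1,w_2)$ over $\Lambda_{v_j}$. So $K_{v_j}$ is quasi-isomorphic to
\[
\CC[v_1,v_2,x,y]_{v_j}\langle\nu_1,\nu_2,\tau\rangle .
\]
This complex is the direct sum of its strands of degree $k\geqslant0$ in $\nu_1,\nu_2,\tau$. The strands with $k\leqslant1$ have homology only in degrees $0$ and $1$. For $k\geqslant2$, the strand is the Koszul complex on $x,y$, placed in degrees $2k$, $2k-1$ and $2k-2$. Hence the homology of $K_{v_j}$ vanishes in odd degrees $\geqslant3$. In degree $2i\geqslant2$ it is free of rank one over $\CC[v_1,v_2]_{v_j}$, generated by the cycle $\nu_1\nu_2\tau^{(i-1)}$ of $K$. This cycle has weight $i+1$ and does not depend on $j$.

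Since $\Lambda$ is a polynomial ring in $v_1,v_2$ over a ring living in weights $\leqslant0$, the sequence
\[
0\longrightarrow K^{(n)}\longrightarrow K_{v_1}^{(n)}\oplus K_{v_2}^{(n)}\longrightarrow K_{v_1v_2}^{(n)}\longrightarrow0
\]
is exact for $n\geqslant1$. For $i\geqslant2$, its long exact sequence gives
\[
H_{2i}(K^{(n)})\cong H^0\big(\PP^1,\mathcal O(n-i-1)\big),\qquad
H_{2i-1}(K^{(n)})\cong H^1\big(\PP^1,\mathcal O(n-i-1)\big).
\]
These spaces have dimensions $\max\{n-i,0\}$ and $\max\{i-n,0\}$. Finally, $\Tor^A_{j+1}(M,A/I^n)\cong\Tor^A_j(M,I^n)$ for $j\geqslant1$.
\end{proof}

In this example the modules $\Tor^A_i(M,A/I^n)$ do not vanish for all large $i$ and $n$. Yet, for either parity of $i$, no prime is associated to all of them for large $i$ and $n$. So the hypothesis on $I$ in \cite[Theorem~1.5]{GMP} cannot be dropped.

\begin{thebibliography}{GMP}

\bibitem[AI]{AI} L. L. Avramov and S. B. Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. 51 (2007), 1--20.

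\bibitem[Br1]{Br1} M. Brodmann, \emph{Asymptotic stability of $\mathrm{Ass}(M/I^nM)$}, Proc. Amer. Math. Soc. 74 (1979), 16--18.

\bibitem[Br2]{Br2} M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. 86 (1979), 35--39.

\bibitem[BH]{BH} M. Brodmann and M. Hellus, \emph{Cohomological patterns of coherent sheaves over projective schemes}, J. Pure Appl. Algebra 172 (2002), 165--182.

\bibitem[El]{El} J. Elias, \emph{Depth of higher associated graded rings}, J. London Math. Soc. 70 (2004), 41--58.

\bibitem[GMP]{GMP} D. Ghosh, P. Mallick and T. J. Puthenpurakal, \emph{Asymptotic associate primes}, arXiv:1709.06253.

\bibitem[GP]{GP} D. Ghosh and T. J. Puthenpurakal, \emph{Asymptotic prime divisors over complete intersection rings}, Math. Proc. Cambridge Philos. Soc. 160 (2016), 423--436; corrigendum, ibid. 163 (2017).

\bibitem[GW]{GW} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan 30 (1978), 179--213.

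\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.

\bibitem[HU]{HU} J. Hong and B. Ulrich, \emph{Specialization and integral closure}, J. London Math. Soc. 90 (2014), 861--878.

\bibitem[HM]{HM} S. Huckaba and T. Marley, \emph{On associated graded rings of normal ideals}, J. Algebra 222 (1999), 146--163.

\bibitem[It]{It} S. Itoh, \emph{Integral closures of ideals generated by regular sequences}, J. Algebra 117 (1988), 390--401.

\bibitem[Ka]{Ka} M. Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra 252 (2002), 161--166.

\bibitem[Mc]{Mc} S. McAdam, \emph{Asymptotic Prime Divisors}, Lecture Notes in Math. 1023, Springer, 1983.

\bibitem[MS]{MS} L. Melkersson and P. Schenzel, \emph{Asymptotic prime ideals related to derived functors}, Proc. Amer. Math. Soc. 117 (1993), 935--938.

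\bibitem[Pu1]{Pu1} T. J. Puthenpurakal, \emph{Ratliff--Rush filtration, regularity and depth of higher associated graded modules, I}, J. Pure Appl. Algebra 208 (2007), 159--176.

\bibitem[Pu2]{Pu2} T. J. Puthenpurakal, \emph{A lower bound on depth $A/I^n$}, arXiv:2610.14973.

\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem[VV]{VV} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. 72 (1978), 93--101.

\end{thebibliography}

\end{document}
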